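\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\emb}{\operatorname{Emb}}
\newcommand{\cemb}{C\mathrm{Emb}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\tfib}{\operatorname{tfib}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\CE}{\mathbf{CE}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\st}{\mathrm{st}}

\title[Long knots outside the concordance stable range]{The stable stems in spaces of long knots,\\ outside the concordance stable range}
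\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~noz-Ech\'aniz has computed the odd-primary homotopy groups of the space of long knots $\emb_\partial(D^p,D^d)$, for $d-p\geq 3$, in the concordance embedding stable range. We show that the classes he finds in relative algebraic $K$-theory persist in arbitrarily high degrees. For each fixed $p\geq1$ and $d\geq p+3$, every odd-primary stable stem is a direct summand of a homotopy group of this space, every finite abelian group embeds in one of its homotopy groups, and all but finitely many of its homotopy groups are non-zero. The same holds for many other embedding spaces and diffeomorphism groups, among them $B\diff_\partial(S^2\times D^2)$.

We also decide whether the Weiss--Williams map for long knots has a section. It has one rationally, and it has none at any odd prime.
\end{abstract}

\maketitle

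\section{Introduction}

Fix integers $p\geq1$ and $d$ with $c:=d-p\geq3$. The surgery-pseudoisotopy approach to the space of long knots $\emb_\partial(D^p,D^d)$ compares it with the space of block embeddings, through the homotopy fibre sequence
\[
\emb^{(\sim)}_\partial(D^p,D^d)\longrightarrow \emb_\partial(D^p,D^d)\longrightarrow \widetilde{\emb}_\partial(D^p,D^d).
\]
Surgery theory describes the base. The fibre was analysed by Mu\~noz-Ech\'aniz \cite{ME}, who extended the theorem of Weiss and Williams \cite{WW} from diffeomorphisms to embeddings. To state his result, put $n_m:=m(c-2)$, and call an integer $m\geq2$ \emph{admissible} if
\[
\begin{array}{ll}
m\text{ is odd,}&\text{when $d$ and $p$ are even;}\\
m\text{ is even,}&\text{when $d$ and $p$ are odd;}\\
m\equiv1\bmod 4,&\text{when $d$ is even and $p$ is odd;}\\
m\equiv3\bmod 4,&\text{when $d$ is odd and $p$ is even.}
\end{array}
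\]
We write $Q=\Omega^\infty\Sigma^\infty$, and $\pi^s_k$ for the $k$-th stable homotopy group of spheres.

\begin{thm}[Mu\~noz-Ech\'aniz {\cite[Theorem A, Propositions 6.2 and 6.5]{ME}}]\label{thm:ME}
There are a $C_2$-spectrum $\CE(D^p,D^d)$ and a $(2d-p-5)$-connected map
\[
\Phi:\emb^{(\sim)}_\partial(D^p,D^d)\longrightarrow\Omega^\infty\big(\CE(D^p,D^d)_{hC_2}\big).
\]
Away from $2$, the target is a product $\prod_{m\geq2}\Omega^\infty\big(\mathbb S^{\rho_m}_{hD_m}\big)$, where $\rho_m$ is a virtual representation of the dihedral group $D_m$ of dimension $n_m$.\footnote{This decomposition is stated in \cite{ME} for $d\geq5$. The case $(p,d)=(1,4)$ follows from the case $(3,6)$ by \cite[Lemma 5.15 and Corollary 5.4]{ME}.} At a prime $\ell\nmid 2m$, the $m$-th factor is $QS^{n_m}$ if $m$ is admissible, and is contractible otherwise.
\end{thm}

The map $\Phi$ is defined in all degrees, but the theorem says nothing about it above degree $2d-p-5$. For fixed $p$ and $d$, it therefore sees only finitely many of the factors, and finitely many homotopy groups of each. It is asked in \cite[Remark 6.6]{ME} whether $\Phi$ splits rationally, and what happens integrally. This paper is about the degrees above the stable range.

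\subsection{The homotopy groups of spaces of long knots in all degrees}

Our main result holds without a range and without inverting any prime.

\begin{thmx}\label{thmA}
Let $p\geq1$ and $d-p\geq3$. For every admissible $m$ there are based maps
\[
S^{n_m}\xrightarrow{\ w_m\ }\emb_\partial(D^p,D^d)\xrightarrow{\ r_m\ }QS^{n_m}
\]
whose composite has degree $2m$. Consequently, for every odd prime $\ell$ and every $j\geq2$, the group $\pi_j(\emb_\partial(D^p,D^d))\otimes\Z_{(\ell)}$ has a direct summand
\begin{equation}\label{eq:summand}
\bigoplus_{m}\ \pi^s_{j-n_m}\otimes\Z_{(\ell)},
\end{equation}
where $m$ runs over the admissible integers with $\ell\nmid m$ and $j\leq \ell n_m-3$.
\end{thmx}

So a single space of long knots, for instance that of arcs in the $4$-ball, contains all of the odd-primary stable homotopy groups of spheres.

\begin{corx}\label{corB}
Fix $p\geq1$ and $d\geq p+3$, and write $\pi_j$ for $\pi_j(\emb_\partial(D^p,D^d))$.
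\begin{itemize}
\item[(i)] For every odd prime $\ell$ and every $k\geq0$, the group $\pi_k^s\otimes\Z_{(\ell)}$ is a direct summand of $\pi_j\otimes\Z_{(\ell)}$ for infinitely many $j$.
\item[(ii)] Every finite abelian group, of odd or even order, embeds in $\pi_j$ for infinitely many $j$.
\item[(iii)] There is a prime $\ell$ such that $\pi_j$ has an element of order $\ell$ for all sufficiently large $j$.
\item[(iv)] There is an $\varepsilon>0$ such that $\pi_j$ has a finite subgroup of order at least $j^{\varepsilon j}$, for all sufficiently large $j$ in some arithmetic progression.
\end{itemize}
\end{corx}

\begin{rem}[Earlier work]
The rational homotopy groups of spaces of long knots are known in all degrees in terms of hairy graph homology \cite{AT,FTW}. The admissible integers are those $m\geq2$ for which the one-loop graph with $m$ hairs, or \emph{wheel}, is non-zero there. Families of knots modelled on wheels were built by Watanabe \cite{Wat} and Sakai--Watanabe \cite{SW}, who detect them by configuration space integrals. Our $w_m$ and $r_m$ play the same roles over the sphere spectrum, though we do not compare the constructions.

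The torsion computations that we know of are confined, for each prime, to a bounded range of degrees. Budney \cite{Bud} found the first non-trivial homotopy group. Boavida de Brito and Horel \cite{BH} computed the $\ell$-local homotopy groups for $p=1$ in a range linear in $\ell$. The results of \cite{ME} cover all odd primes in degrees below $2d-p-5$.
\end{rem}

\begin{rem}[What is not proved]
We exhibit a summand and do not determine its complement. At the prime $2$ we obtain subgroups rather than summands, and we do not identify the target of $\Phi$ there. When $\ell$ divides $m$, we realise only the classes of the $m$-th factor that come from its bottom cell.
\end{rem}

\subsection{Splitting the Weiss--Williams map}

Our second result answers the question of \cite[Remark 6.6]{ME}. Its last part shows that the maps in Theorem \ref{thmA} cannot be improved to a retraction onto $QS^{n_m}$.

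\begin{thmx}\label{thmC}
Let $p\geq1$ and $d-p\geq3$, and let $\ell$ be an odd prime.
\begin{itemize}
\item[(i)] The map $\Phi$ has a section after rationalisation.
\item[(ii)] The map $\Phi$ is surjective on $\pi_j(-)\otimes\Z_{(\ell)}$ for $j\leq\ell(d-p-2)$.
\item[(iii)] The map $\Phi$ has no section after localisation at $\ell$. More precisely, if $m$ is admissible and prime to $\ell$, then neither the $m$-th component of $\Phi$ nor $r_m$ has an $\ell$-local section, even after looping any number of times.
\end{itemize}
\end{thmx}

\subsection{Other embedding spaces and diffeomorphism groups}

The map $r_m$ is built from the algebraic $K$-theory of a meridian sphere. It can be defined whenever that sphere is a retract of the complement.

\begin{thmx}\label{thmD}
Let $p\geq1$ and $c=d-p\geq3$. Theorem \ref{thmA} and Corollary \ref{corB} remain true if $\emb_\partial(D^p,D^d)$ is replaced by either of the following spaces.
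\begin{itemize}
\item[(i)] The space $\emb_\partial(P\times I,M\times I)$, where $P^{p-1}\subset M^{d-1}$ is a neat compact submanifold of a compact manifold, and some meridian $S^{c-1}\to M-P$ has a left homotopy inverse.
\item[(ii)] The space $B\diff_\partial(X\times I)$, where $X^{d-1}$ is a compact manifold containing $S^{c-1}\times D^p$, and the core $S^{c-1}\to X$ has a left homotopy inverse.
\end{itemize}
\end{thmx}

Part (i) applies to any non-empty regular zero set $P$ of a map $M\to\R^c$. Part (ii) applies to $B\diff_\partial(S^k\times D^q)$ for all $k,q\geq2$. In particular, every finite abelian group embeds in a homotopy group of the diffeomorphism group of the $4$-manifold $S^2\times D^2$.

\subsection{The method}

The bottom class of the $m$-th factor lies in degree $m(c-2)$, far outside the stable range when $m$ is large. However, it is the image under a fold map of a class for the trivial link with $m$ components, and that class vanishes when any component is forgotten. For such classes the multirelative theorem of Goodwillie--Krannich--Kupers \cite{GKK} gives a stable range that grows with $m$ at the same rate. So the class exists in dimension $d$, and we fold it geometrically.

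Passing to cross-effects in this way is a standard device of Goodwillie's calculus \cite{Goo}. To detect the resulting family of knots, we use a form of the first differential in Hatcher's spectral sequence \cite{Hat}. Theorem \ref{thmC}(iii) applies Miller's theorem \cite{Mil} in the spirit of McGibbon--Neisendorfer \cite{MN}.

\subsection*{Structure of the paper}
Section \ref{sec:recall} collects what we need from stable concordance theory and orthogonal calculus. In Section \ref{sec:wheels} we realise the bottom classes by concordances in a fixed dimension. Theorems \ref{thmA} and \ref{thmD} are proved in Section \ref{sec:proofA}, Theorem \ref{thmC} in Section \ref{sec:split}, and Corollary \ref{corB} in Section \ref{sec:groups}.

\section{Stable concordance theory and orthogonal calculus}\label{sec:recall}

All manifolds are smooth, and corners are rounded without comment. We abbreviate
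\[
\cK:=\emb_\partial(D^p,D^d),\qquad N_0:=S^{c-1}\times D^p,\qquad N:=N_0\times I.
\]
Thus $N_0$ and $N$ are the exteriors of the standard discs $D^{p-1}\subset D^{d-1}$ and $D^p\subset D^d$. We write $\cK^{\mathrm{fr}}$ for the space of framed long knots, that is, of embeddings of a tubular neighbourhood of $D^p$ in $D^d$ which are standard near $\partial D^d$. Forgetting the framing is a fibration $\cK^{\mathrm{fr}}\to\cK$ with fibre $\Omega^pO(c)$.

\subsection{Stable concordance theory}

For a compact manifold $X$, let $C(X)$ be its group of concordances and $\cC(X)$ the homotopy colimit of the stabilisation maps $C(X)\to C(X\times I)\to\cdots$. A codimension zero embedding induces a map of concordance groups, by extension by the identity. This map commutes with stabilisation, and its homotopy class depends only on the isotopy class of the embedding.

Let $P\subset M$ be a neat submanifold of codimension at least three, with exterior $E$, and let $\cemb(P,M)$ be its space of concordance embeddings. This space is connected by Hudson's theorem, and it is unchanged when $P$ is replaced by a tubular neighbourhood \cite[Section 2]{GKK}. Isotopy extension gives a homotopy fibre sequence
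\begin{equation}\label{eq:IE}
\cemb(P,M)\longrightarrow BC(E)\longrightarrow BC(M),
\end{equation}
compatible with stabilisation and with inclusions of ambient manifolds.

Write $\Wh(X)$ for the smooth Whitehead space of $X$. It is an infinite loop space and a homotopy functor of $X$. For based $X$ it splits as $\Wh(*)\times\widetilde{\Wh}(X)$.

\begin{thm}\label{thm:stable}
\leavevmode
\begin{itemize}
\item[(i)] \textup{(Waldhausen--Jahren--Rognes \cite[Theorem 0.1]{WJR})} For a compact manifold $X$, the space $B\cC(X)$ is equivalent to the basepoint component of $\Omega\Wh(X)$, naturally up to homotopy in codimension zero embeddings.
\item[(ii)] \textup{(Carlsson--Cohen--Goodwillie--Hsiang \cite[Theorem 3]{CCGH}, \cite[Corollary 4.15]{BCC})} For a connected based CW complex $Y$ there is an equivalence
\[
\Omega\widetilde{\Wh}(\Sigma Y)\simeq\prod_{m\geq2}Q\big(Y^{\wedge m}_{hC_m}\big),
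\]
natural up to homotopy in $Y$.
\end{itemize}
\end{thm}

Here $Y^{\wedge m}_{hC_m}=(EC_m)_+\wedge_{C_m}Y^{\wedge m}$. Part (ii) is usually stated for $A$-theory, where there is also a factor with $m=1$. Passing to $\Wh$ removes that factor. The construction of the equivalence, which is natural in $Y$, is recalled in \cite[Proposition 5.22 and Corollary 5.25]{ME}.

Let $\cS$ be the homotopy colimit of the stabilisation maps
\[
\cemb(D^{p-1},D^{d-1})\longrightarrow\cemb(D^p,D^d)\longrightarrow\cemb(D^{p+1},D^{d+1})\longrightarrow\cdots,
\]
and write $\st$ for the map from any term to $\cS$. The inclusion $i:N\subset D^d$ has a right inverse up to isotopy, namely a small disc $i':D^d\hookrightarrow N$. So \eqref{eq:IE} gives, for $j\geq1$,
\begin{equation}\label{eq:kernel}
\pi_j\cemb(D^p,D^d)\cong\ker\big(i_*:\pi_{j-1}C(N)\to\pi_{j-1}C(D^d)\big),
\end{equation}
and likewise after stabilisation. By Theorem \ref{thm:stable} with $Y=S^{c-2}$, the composite
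\begin{equation}\label{eq:product}
\cS\longrightarrow B\cC(N)\longrightarrow\Omega\Wh(S^{c-1})\longrightarrow\Omega\widetilde{\Wh}(S^{c-1})\simeq\prod_{m\geq2}Q\big(S^{n_m}_{hC_m}\big)
\end{equation}
is therefore an equivalence. For each $m\geq2$, let
\[
b_m\in\pi_{n_m}(\cS)
\]
be the class of the bottom cell $S^{n_m}\to S^{n_m}_{hC_m}$ of the $m$-th factor.

A long knot $D^{p-1}\times I\hookrightarrow D^{d-1}\times I$ is in particular a concordance embedding of $D^{p-1}$. This defines a map
\begin{equation}\label{eq:tau}
\tau:\cK\subset\cemb(D^{p-1},D^{d-1})\xrightarrow{\ \st\ }\cS.
\end{equation}
We also write $\tau$ for its composite with $\cK^{\mathrm{fr}}\to\cK$.

\subsection{The orthogonal functors}

For an inner product space $V$, let $\diff^b_\partial(X\times V)$ denote the bounded diffeomorphisms of $X\times V$. Following \cite[Section 2.2]{ME}, consider the orthogonal functors
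\begin{align*}
F(V)&:=\hofib\big(B\diff^b_\partial(N\times V)\to B\diff^b_\partial(D^d\times V)\big),\\
G(V)&:=\hofib\big(B\diff^b_\partial(N_0\times V)\to B\diff^b_\partial(D^{d-1}\times V)\big).
\end{align*}
The space $F(0)$ is a union of components of $\cK^{\mathrm{fr}}$.

For an orthogonal functor $H$ we write $H^{(1)}(V):=\hofib(H(V)\to H(V\oplus\R))$. The spaces $H^{(1)}(\R^v)$ form a $C_2$-spectrum, the first derivative of $H$ \cite{Wei}. The first derivative of $F$ is $\CE(D^p,D^d)$, by definition. We denote that of $G$ by $\Theta$, and its involution by $T$. Let $\sigma$ be the sign representation. We use the following four facts.

\smallskip
(a) There is an equivalence $\Omega F(V)\simeq\Omega^2G(\R\oplus V)$, natural in $V$ \cite[Proposition 1.5]{WW}. There is a $C_2$-equivalence $\CE(D^p,D^d)\simeq S^{\sigma-1}\wedge\Theta$ \cite[Lemma 5.15]{ME}.

\smallskip
(b) For $v\geq0$ there are equivalences
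\[
\Omega\cemb(D^{p-1+v},D^{d-1+v})\simeq\Omega^{v+1}G^{(1)}(\R^v),
\]
under which stabilisation corresponds to the structure maps of $\Theta$ \cite[Proposition 3.11]{ME}. In particular $\pi_j\Theta\cong\pi_j\cS$ for $j\geq1$. The analogous statement holds for $F$.

\smallskip
(c) Let $H$ have first derivative $\Theta_H$, and let $S(\R^v)$ be the unit sphere with the antipodal action. There are maps of homotopy fibre sequences \cite[Proposition 2.2]{ME}
\[
\begin{tikzcd}[column sep=small]
\hofib(H(0)\to H(\R^v))\rar\dar&\hofib(H(0)\to H(\R^{v+1}))\rar\dar&H^{(1)}(\R^v)\dar\\
\Omega^\infty(S(\R^v)_+\wedge_{C_2}\Theta_H)\rar&\Omega^\infty(S(\R^{v+1})_+\wedge_{C_2}\Theta_H)\rar&\Omega^\infty\Sigma^v\Theta_H.
\end{tikzcd}
\]
They are induced by the first Taylor approximation $H\to T_1H$, and the right vertical map is the canonical one. Taking $v=0$ shows that the left vertical map for $v=1$ is the canonical map $H^{(1)}(0)\to\Omega^\infty\Theta_H$.

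\smallskip
(d) After looping once, $\emb^{(\sim)}_\partial(D^p,D^d)$ is equivalent to $\hofib(F(0)\to F(\R^\infty))$, and $\Phi$ is the colimit over $v$ of the left vertical maps in (c) for $H=F$ \cite[Section 3.3]{ME}.

\smallskip
The equivalences in (a) for $V=0$ and in (b) for $v=0$ are given by the same formula. A diffeomorphism of $X\times I$ is extended to $X\times\R$ and then conjugated by all translations. Under these equivalences, the inclusion $\diff_\partial(X\times I)\subset C(X)$ therefore corresponds to the map
\[
\Omega\diff^b_\partial(X\times\R)\longrightarrow\Omega\big(\diff^b_\partial(X\times\R)/\diff_\partial(X)\big).
\]
Taking $X=N_0$ and $X=D^{d-1}$ and passing to fibres gives one more fact.

\smallskip
(e) After looping once, $\tau:\cK^{\mathrm{fr}}\to\cS$ corresponds to the composite
\[
\Omega G(\R)\longrightarrow G^{(1)}(0)\longrightarrow\Omega^\infty\Theta,
\]
whose first map is the connecting map of $G^{(1)}(0)\to G(0)\to G(\R)$.

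\section{Wheels of concordances}\label{sec:wheels}

In this section we show that all the classes $b_m$ exist in dimension $d$. There is no admissibility condition and no localisation.

\begin{thm}\label{thm:realise}
For every $m\geq2$ there is a class $x_m\in\pi_{n_m}\cemb(D^p,D^d)$ with $\st_*(x_m)=b_m$.
\end{thm}

The geometric input is the following theorem. We write $\tfib$ for the total homotopy fibre of a cube of based spaces.

\begin{thm}[Goodwillie--Krannich--Kupers {\cite[Theorem 2.6]{GKK}}]\label{thm:GKK}
Let $P,P_1,\dots,P_r$ be disjoint compact submanifolds of a $d$-manifold $M$, transverse to $\partial M$. Suppose that their handle dimensions $p,p_1,\dots,p_r$ relative to $\partial M$ are at most $d-3$. Let $M_\bullet$ be the $r$-cube formed by the complements of unions of the $P_i$. Then stabilisation induces a map
\[
\tfib\cemb(P,M_\bullet)\longrightarrow\tfib\cemb(P\times I,M_\bullet\times I)
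\]
which is $\big(2d-p-5+\sum_i(d-p_i-2)\big)$-connected.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:realise}]
Write $n:=n_m\geq2$ and $\underline m:=\{1,\dots,m\}$. Choose distinct points $z_1,\dots,z_m$ in the interior of $D^c$, and put $P_i:=D^p\times\{z_i\}\subset D^p\times D^c=D^d$. For $S\subseteq\underline m$, let $X_S$ be the exterior of $\bigcup_{i\in S}P_i$. The inclusions $X_S\subset X_{S'}$ for $S'\subseteq S$ form an $m$-cube $X_\bullet$ with initial vertex $X_{\underline m}$.

The manifold $X_S$ is a boundary connected sum of copies of $S^{c-1}\times D^{p+1}$, whose cores are the meridians of the $P_i$ with $i\in S$. So $X_S\simeq\Sigma Y_S$, where $Y_S:=\bigvee_{i\in S}Y_i$ and each $Y_i$ is a copy of $S^{c-2}$. Up to homotopy, the inclusion $X_S\subset X_{S-\{i\}}$ is the suspension of the map that collapses $Y_i$.

\smallskip
\emph{Step 1: a stable class for the link.} Consider the composite
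\[
S^n=Y_1\wedge\dots\wedge Y_m\subset(Y_{\underline m})^{\wedge m}\longrightarrow(Y_{\underline m})^{\wedge m}_{hC_m}.
\]
By Theorem \ref{thm:stable}, it defines a class $y\in\pi_{n-1}\cC(X_{\underline m})$. Naturality in $Y$ gives two properties.
\begin{itemize}
\item The class $y$ maps to zero in $\pi_{n-1}\cC(X_{\underline m-\{i\}})$ for every $i$.
\item Let $\varphi:X_{\underline m}\hookrightarrow N$ be a codimension zero embedding that is homotopic to the suspension of the fold map $Y_{\underline m}\to S^{c-2}$. Then $\varphi_*y$ is the image of $b_m$ in $\pi_{n-1}\cC(N)$.
\end{itemize}

\smallskip
\emph{Step 2: lifting to the total fibre.} We claim that for all $j\geq0$, the group $\pi_j\tfib\cC(X_\bullet)$ maps isomorphically onto the intersection of the kernels of the $m$ maps $\pi_j\cC(X_{\underline m})\to\pi_j\cC(X_{\underline m-\{i\}})$.

The inclusion $Y_{S-\{i\}}\subset Y_S$ is a section of the collapse of $Y_i$, and it commutes with the collapses of the other summands. By Theorem \ref{thm:stable}(i), the cube of groups $\pi_j\cC(X_\bullet)$ thus has sections in each direction that commute with the maps in the other directions.

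Now add one direction at a time. The total fibre of a cube is the fibre of the map between the total fibres of two opposite faces. By induction, the homotopy groups of these two total fibres are intersections of kernels. The map between them is surjective, because the sections preserve those intersections. So the homotopy groups of its fibre are its kernels. This proves the claim, and hence $y$ lifts to $\pi_{n-1}\tfib\cC(X_\bullet)$.

\smallskip
\emph{Step 3: destabilising.} Take homotopy fibres in the direction of the index $1$. By \eqref{eq:IE},
\[
\tfib C(X_\bullet)\simeq\Omega\tfib_{S\subseteq\{2,\dots,m\}}\cemb(P_1,X_S),
\]
compatibly with stabilisation. Replacing the exteriors $X_S$ by the open complements does not change the right side. We apply Theorem \ref{thm:GKK} to $P_1$ and the $m-1$ other discs. Its connectivity estimate is
\[
2d-p-5+(m-1)(c-2)=n+d-3,
\]
and the estimate increases with each further stabilisation. So the map $\tfib C(X_\bullet)\to\tfib\cC(X_\bullet)$ is $(n+d-4)$-connected. As $d\geq4$, it is surjective on $\pi_{n-1}$. Projecting to the initial vertex, we obtain a class $f\in\pi_{n-1}C(X_{\underline m})$ whose stabilisation is $y$.

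\smallskip
\emph{Step 4: folding.} Choose disjoint discs $B_1,\dots,B_m$ in the interior of $D^{p+1}$. Join the submanifolds $S^{c-1}\times B_i$ of $N=S^{c-1}\times D^{p+1}$ by $m-1$ embedded $1$-handles, so that the union is connected. Since $p\geq1$, each $S^{c-1}\times B_i$ has connected boundary, and the union is their boundary connected sum.

Identifying this union with $X_{\underline m}$ summand by summand gives an embedding $\varphi:X_{\underline m}\hookrightarrow N$ that has degree one on each meridian. It is therefore homotopic to the suspended fold map. By Step 1, the class $\varphi_*f$ stabilises to the image of $b_m$.

Finally put $f':=\varphi_*f-i'_*i_*\varphi_*f$. Then $i_*f'=0$. The image of $b_m$ lies in the stable kernel of $i_*$, so $f'$ has the same stabilisation as $\varphi_*f$. Under \eqref{eq:kernel}, $f'$ is the required class $x_m$.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmD}}\label{sec:proofA}

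\subsection{From concordances to knots and back}

For $j\geq1$, facts (a) and (b) give a homomorphism
\[
e:\pi_j\cemb(D^p,D^d)\cong\pi_{j+1}G^{(1)}(\R)\longrightarrow\pi_{j+1}G(\R)\cong\pi_j\cK^{\mathrm{fr}}.
\]

\begin{lem}\label{lem:d1}
As homomorphisms to $\pi_j\cS\cong\pi_j\Theta$, we have $\tau_*\circ e=\pm(1-T)\circ\st_*$.
\end{lem}

\begin{proof}
The composite $\Omega G^{(1)}(\R)\to\Omega G(\R)\to G^{(1)}(0)$ is the connecting map of the fibre sequence
\[
G^{(1)}(0)\longrightarrow\hofib(G(0)\to G(\R^2))\longrightarrow G^{(1)}(\R).
\]
This is the top row of (c) for $H=G$ and $v=1$. By (b), (c) and (e), it follows that $\tau_*\circ e=\partial\circ\st_*$, where $\partial$ is the connecting homomorphism of the cofibre sequence
\[
S(\R)_+\wedge_{C_2}\Theta\longrightarrow S(\R^2)_+\wedge_{C_2}\Theta\longrightarrow\Sigma\Theta.
\]
The circle $S(\R^2)$ is obtained from $S(\R)=\{\pm1\}$ by attaching one free $C_2$-orbit of $1$-cells, represented by an arc from $1$ to $-1$. So $\partial=\pm(1-T)$.
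\end{proof}

\begin{lem}\label{lem:sign}
Let $m$ be admissible. Then $C_m$ preserves the orientation of $S^{n_m}$. The projection
\[
\pi_{n_m}\cS\longrightarrow\pi^s_{n_m}\big(S^{n_m}_{hC_m}\big)=\Z\{b_m\}
\]
is the quotient by the torsion subgroup, and $T$ acts on this quotient by $-1$.
\end{lem}

\begin{proof}
The rational stable homotopy of $S^{n_k}_{hC_k}$ is concentrated in degree $n_k$. It has rank one if $C_k$ preserves the orientation, and is zero otherwise. Since the $n_k$ are distinct, \eqref{eq:product} shows that only the $m$-th factor can contribute to $\pi_{n_m}\cS\otimes\Q$.

By Theorem \ref{thm:ME}, the $C_2$-coinvariants of $\pi_{n_m}\CE(D^p,D^d)\otimes\Q$ are non-zero. So this group has rank one, which gives the first two assertions, and $C_2$ acts trivially on it. By (a), this action is $-T$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thmA}]
Let $m$ be admissible. Define
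\[
r_m:\cK\xrightarrow{\ \tau\ }\cS\longrightarrow Q\big(S^{n_m}_{hC_m}\big)\longrightarrow QS^{n_m},
\]
where the second map is the projection in \eqref{eq:product} and the third is the transfer. The transfer composed with the inclusion of the bottom cell is the sum of the elements of $C_m$ acting on $S^{n_m}$. By Lemma \ref{lem:sign}, this sum has degree $m$.

Let $x_m$ be as in Theorem \ref{thm:realise}. Lemmas \ref{lem:d1} and \ref{lem:sign} give
\[
\tau_*e(x_m)=\pm(1-T)b_m\equiv\pm2b_m\quad\text{modulo torsion}.
\]
So for one choice of sign, the class $w_m^{\mathrm{fr}}:=\pm e(x_m)\in\pi_{n_m}\cK^{\mathrm{fr}}$ has an image $w_m\in\pi_{n_m}\cK$ such that $r_m\circ w_m$ has degree $2m$.
\end{proof}

\subsection{The summands}

\begin{lem}\label{lem:desusp}
Let $\ell$ be an odd prime, $n\geq2$, and $n\leq j\leq\ell n-3$. Then the stabilisation homomorphism $\pi_j(S^n)\otimes\Z_{(\ell)}\to\pi^s_{j-n}\otimes\Z_{(\ell)}$ is split surjective.
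\end{lem}

\begin{proof}
The double suspension $\pi_i(S^{2a-1})\to\pi_{i+2}(S^{2a+1})$ is an $\ell$-local isomorphism for $i<2a\ell-3$ \cite[Chapter XIII]{Tod}. So $\pi_{2a-1+k}(S^{2a-1})\to\pi^s_k$ is an $\ell$-local isomorphism for $k\leq2a(\ell-1)-3$.

Let $2a-1$ be whichever of $n-1$ and $n$ is odd. Then $2a\geq n$, so the isomorphism applies to $k=j-n$. It factors through $\pi_j(S^n)$.
\end{proof}

From now on, let $Z$ be any based space with maps $w_m:S^{n_m}\to Z$ and $r_m:Z\to QS^{n_m}$, for all admissible $m$, such that $r_m\circ w_m$ has degree $2m$. For $\alpha\in\pi_j(S^{n_m})$ with stable class $\alpha^s$, we have
\begin{equation}\label{eq:triangular}
r_m\circ w_m\circ\alpha=2m\cdot\alpha^s,\qquad r_{m'}\circ w_m\circ\alpha=0\quad\text{for }m'>m.
\end{equation}
The second equation holds because $QS^{n_{m'}}$ is $n_m$-connected.

\begin{proof}[Proof of the second part of Theorem \ref{thmA}]
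We prove it for any such $Z$. Let $A$ be the group \eqref{eq:summand}. Only the finitely many $m$ with $n_m\leq j$ contribute to it. The splittings of Lemma \ref{lem:desusp}, followed by the maps $w_m$, define a homomorphism $A\to\pi_j(Z)\otimes\Z_{(\ell)}$. The maps $r_m$ define a homomorphism in the other direction. By \eqref{eq:triangular}, the composite $A\to A$ is triangular with diagonal entries $2m$. These are units in $\Z_{(\ell)}$, so the composite is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The proof above and the proof of Corollary \ref{corB} in Section \ref{sec:groups} use only the existence of the maps $w_m$ and $r_m$. So it suffices to construct these maps for the two spaces.

(i) Let $E$ be the exterior of $P$, and $\rho:E\to S^{c-1}$ a left homotopy inverse of a meridian. Choose a standard ball pair $(D^{d-1},D^{p-1})\subset(M,P)$ around the centre of that meridian. It gives an embedding $N_0\subset E$ and a map $\cK\to\emb_\partial(P\times I,M\times I)$, along which we push $w_m$ forward. Consider the composite
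\[
\emb_\partial(P\times I,M\times I)\subset\cemb(P,M)\longrightarrow B\cC(E)\longrightarrow\Omega\Wh(E)\xrightarrow{\ \rho\ }\Omega\Wh(S^{c-1}).
\]
We follow it by the projection to $Q(S^{n_m}_{hC_m})$ and the transfer. By naturality of \eqref{eq:IE} and of Theorem \ref{thm:stable}(i), the resulting map restricts on $\cK$ to $r_m$, up to homotopy.

(ii) Push $w_m^{\mathrm{fr}}$ forward along
\[
F(0)\longrightarrow B\diff_\partial(N_0\times I)\longrightarrow B\diff_\partial(X\times I).
\]
Let $\rho:X\to S^{c-1}$ be a left homotopy inverse of the core, and use the composite
\[
B\diff_\partial(X\times I)\longrightarrow B\cC(X)\longrightarrow\Omega\Wh(X)\xrightarrow{\ \rho\ }\Omega\Wh(S^{c-1})
\]
as in (i). On $F(0)\subset\cK^{\mathrm{fr}}$, the resulting map to $QS^{n_m}$ again agrees with $r_m$.
\end{proof}

\section{Splitting results for the Weiss--Williams map}\label{sec:split}

\subsection{Surjectivity}

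\begin{proof}[Proof of Theorem \ref{thmC}\textup{(i)} and \textup{(ii)}]
Apply (b), (c) and (d) to the functor $F$. For $j\geq1$, they show that the composite
\[
\pi_j\cemb(D^p,D^d)\xrightarrow{\ \st_*\ }\pi_j\CE(D^p,D^d)\longrightarrow\pi_j\big(\CE(D^p,D^d)_{hC_2}\big)
\]
factors through $\Phi_*$. The second map is surjective once $2$ is inverted. So $\Phi_*$ is rationally or $\ell$-locally surjective in every degree in which $\st_*$ is. The source and target of $\Phi$ are connected, so there is nothing to check for $j=0$.

By \eqref{eq:product}, the classes $b_m$ span $\pi_*\cS\otimes\Q$. By Theorem \ref{thm:realise}, they lie in the image of $\st_*$. Hence $\Phi$ is surjective on rational homotopy groups. Its source is an $H$-space, by stacking in one coordinate of $D^p$, and its target is an infinite loop space. Both are therefore rationally products of Eilenberg--MacLane spaces. So there is a map from the rationalised target to the rationalised source that splits $\Phi$ on homotopy groups. Its composite with $\Phi$ is an equivalence, which proves (i).

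For (ii), let $j\leq\ell(c-2)$, and consider the $m$-th factor of \eqref{eq:product}. Suppose first that $\ell\nmid m$. Then the bottom cell induces an $\ell$-local surjection $\pi^s_{j-n_m}\to\pi_j^s(S^{n_m}_{hC_m})$. Since $m\geq2$, we have $j\leq\ell n_m-3$. By Lemma \ref{lem:desusp}, every $\ell$-local class in this factor has the form $b_m\circ\alpha=\st_*(x_m\circ\alpha)$.

If instead $\ell\mid m$, then $n_m\geq j$. The group $\pi_j^s(S^{n_m}_{hC_m})$ is then zero or generated by $b_m$, and is again in the image of $\st_*$.
\end{proof}

\subsection{There is no section at an odd prime}

Call a based space $Z$ \emph{$\ell$-null} if $\Map_*(B\Z/\ell,Z)$ is weakly contractible. This property passes to based homotopy limits, loop spaces, basepoint components and retracts, and from the fibre and base of a fibration to its total space. For a connected $H$-space $Z$ it also passes to the localisation $Z_{(\ell)}$. Indeed, the homotopy groups of the fibre of $Z\to Z_{(\ell)}$ are torsion of order prime to $\ell$, so obstruction theory applies.

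\begin{lem}\label{lem:null}
The spaces $\cK$ and $\cK^{\mathrm{fr}}$ are $\ell$-null. For all $k\geq0$ and $n\geq1$, the space $\Omega^kQS^n_{(\ell)}$ is not $\ell$-null.
\end{lem}

\begin{proof}
Every finite-dimensional CW complex is $\ell$-null, by Miller's theorem \cite{Mil}. Since $d-p\geq3$, embedding calculus converges \cite{GW,GK}. So $\cK$ is a based homotopy limit of spaces $\emb_\partial(U,D^d)$, where $U\subset D^p$ is the disjoint union of an open collar of the boundary and finitely many open discs. Each of these spaces is equivalent to a bundle over a configuration space of $\R^d$ whose fibre is a product of Stiefel manifolds, and hence to a finite-dimensional complex. So $\cK$ is $\ell$-null. The same then holds for $\cK^{\mathrm{fr}}$, because $\Omega^pO(c)$ is $\ell$-null.

By the Segal conjecture \cite{Car}, the function spectrum from $\Sigma^\infty B\Z/\ell$ to the sphere spectrum is the $\ell$-completion of $\Sigma^\infty(B\Z/\ell)_+$. It has the $\ell$-complete sphere as a summand, so it has non-zero homotopy groups in arbitrarily high degrees. Its homotopy group in degree $i+k-n$ is $\pi_i\Map_*(B\Z/\ell,\Omega^kQS^n_{(\ell)})$.
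\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}\textup{(iii)}]
A section remains a section after looping. So we may assume that we have looped $k\geq1$ times, and we restrict to basepoint components and localise at $\ell$. A section of $\Omega^kr_m$ would make $\Omega^kQS^{n_m}$ a retract of $\Omega^k\cK$, which contradicts Lemma \ref{lem:null}.

To treat $\Phi$, consider the map induced by $G\to T_1G$,
\[
\lambda:\Lambda:=\hofib\big(G(\R)\to G(\R^\infty)\big)\longrightarrow L:=\Omega^\infty\big((S^\sigma\wedge\Theta)_{hC_2}\big).
\]
Here $L$ is the value at $\R$ of the first layer of $G$. The functor $V\mapsto\Omega^2T_1G(\R\oplus V)$ is polynomial of degree at most one. By (a), it receives a map from $\Omega F$ that is an equivalence at infinity and on first derivatives, and hence on first layers. So (d) identifies $\Omega\Phi$ with $\Omega^2\lambda$.

Connecting maps are natural for $G\to T_1G$, so there is a homotopy commutative square
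\[
\begin{tikzcd}
\Omega\Lambda\rar\dar["\Omega\lambda"']&\Omega G(\R)\dar\\
\Omega L\rar["\delta"]&\Omega^\infty\Theta.
\end{tikzcd}
\]
The right vertical map is that of (e), and $\delta$ comes from the cofibre sequence
\[
\Theta\longrightarrow\Theta_{hC_2}\longrightarrow(S^\sigma\wedge\Theta)_{hC_2}.
\]
As $\ell$ is odd, the transfer splits the first map of this sequence. So $\delta$ has a left inverse. It follows that $\Omega^k\Phi$ factors through $\Omega^{k+1}G(\R)\simeq\Omega^k\cK^{\mathrm{fr}}$.

By Theorem \ref{thm:ME}, the $m$-th factor of the target of $\Phi$ is $QS^{n_m}$. A section of the $m$-th component of $\Omega^k\Phi$ would thus make $\Omega^kQS^{n_m}$ a retract of $\Omega^k\cK^{\mathrm{fr}}$. This again contradicts Lemma \ref{lem:null}. Admissible integers prime to $\ell$ exist, so $\Phi$ itself has no $\ell$-local section.
\end{proof}

\section{On the homotopy groups of spaces of long knots}\label{sec:groups}

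We prove Corollary \ref{corB} for any space $Z$ as in \eqref{eq:triangular}. Put $q:=4(c-2)$. Fix $m_0\in\{2,3,5\}$ such that every $m\geq m_0$ with $m\equiv m_0\bmod4$ is admissible.

We use two classical facts about the stable stems.
\begin{itemize}
\item The image of $J$ in $\pi^s_{4a-1}$ is cyclic, and its order is divisible by the denominator of $B_{2a}/4a$, where $B_{2a}$ is the Bernoulli number \cite{Ada}. It follows that for every $h\geq1$ there is an $M\geq2$ such that $\pi^s_k$ has an element of order $h$ whenever $k>0$ and $k\equiv-1\bmod M$. If $h=\ell$ is an odd prime, one may take $M=2(\ell-1)$.
\item For an odd prime $\ell$, consider the elements $\alpha_1\in\pi^s_{2\ell-3}$ and $\beta_1\in\pi^s_{2\ell(\ell-1)-2}$ of order $\ell$. The products $\beta_1^i$ and $\alpha_1\beta_1^i$ are non-zero for $1\leq i<\ell$. This is due to Toda; see \cite[Section 4.4]{Rav}.
\end{itemize}

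\begin{proof}[Proof of Corollary \ref{corB}]
(i) Take $j=n_m+k$ in \eqref{eq:summand}, where $m$ is large, admissible and prime to $\ell$.

\smallskip
(ii) It suffices to embed $(\Z/g)^s$ for all $g,s\geq1$. Put $h:=4^sg$, and choose $M$ as above. By the Chinese remainder theorem, there is an $m'\geq m_0$ with $m'\equiv m_0\bmod4$ that is prime to every odd prime factor of $h$. For a large integer $t$, set
\[
m(i):=m'+4Mh(t+i)\quad(1\leq i\leq s),\qquad j:=n_{m(s)}+M-1.
\]
Each $m(i)$ is admissible, and $\gcd(2m(i),h)$ divides $4$. The stems $j-n_{m(i)}$ are positive, congruent to $-1$ modulo $M$, and independent of $t$. For large $t$, the Freudenthal theorem therefore gives classes $\gamma_i\in\pi_j(S^{n_{m(i)}})$ of order $h$ whose stable classes also have order $h$. Define
\[
W:(\Z/h)^s\longrightarrow\pi_j(Z),\qquad (a_1,\dots,a_s)\longmapsto\sum_ia_i\cdot(w_{m(i)}\circ\gamma_i).
\]

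Suppose that $W(a)=0$. Applying $r_{m(s)}$ and using \eqref{eq:triangular} gives $2m(s)a_s=0$, so $4a_s=0$. The same argument for $4a$ and $r_{m(s-1)}$ gives $16a_{s-1}=0$. Continuing in this way, we find $4^sa=0$.

So the image of $W$ surjects onto the quotient of $(\Z/h)^s$ by the elements killed by $4^s$, which is $(\Z/g)^s$. Every quotient of a finite abelian group is isomorphic to a subgroup of it. Hence $(\Z/g)^s$ embeds in $\pi_j(Z)$. Varying $t$ gives infinitely many such $j$.

\smallskip
(iii) Choose a prime $\ell\equiv1\bmod q$. The degrees of $\alpha_1$ and $\beta_1$ are then congruent to $-1$ and $-2$ modulo $q$. Given $j$, there are therefore $\epsilon\in\{0,1\}$ and $1\leq i\leq q/2$ such that the degrees of the two elements
\[
\alpha_1^\epsilon\beta_1^i\qquad\text{and}\qquad\alpha_1^\epsilon\beta_1^{i+q/2}
\]
are both congruent to $j-n_{m_0}$ modulo $q$. Both elements are non-zero, since $q<\ell$.

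If $j$ is large, the two degrees have the form $j-n_m$ for two admissible integers $m$, each satisfying $j\leq\ell n_m-3$. These two integers differ by twice the degree of $\beta_1$, which is congruent to $-4$ modulo $\ell$. So at least one of them is prime to $\ell$, and the corresponding term of \eqref{eq:summand} has an element of order $\ell$.

\smallskip
(iv) Let $j=n_{m_0}+qu-1$, with $u$ large. For an odd prime $\ell\leq\sqrt u$ and an integer $t\geq1$ with $(\ell-1)t\leq u/2$, put
\[
m:=m_0+4\big(u-(\ell-1)t\big).
\]
This $m$ is admissible. We have $2n_m\geq j+1$, so $j\leq\ell n_m-3$. The stem $j-n_m=q(\ell-1)t-1$ is congruent to $-1$ modulo $2(\ell-1)$, so it contains an element of order $\ell$.

The condition $\ell\nmid m$ excludes one residue class of $t$ modulo $\ell$. For large $u$, at least $u/4\ell$ values of $t$ remain. By \eqref{eq:summand}, $\pi_j(Z)$ then has an $\ell$-subgroup of order at least $\ell^{u/4\ell}$. The sum of these subgroups over all $\ell$ has an order whose logarithm is at least
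\[
\frac u4\sum_{3\leq\ell\leq\sqrt u}\frac{\log\ell}{\ell}=\Big(\frac18+o(1)\Big)u\log u,
\]
by Mertens' theorem. Since $u\sim j/q$, any $\varepsilon<1/(8q)$ will do.
\end{proof}

\end{document}
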